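\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\HZ}{\mathbf{H}\mathbb{Z}}
\newcommand{\Chow}{\mathbf{Chow}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Hom}{Hom}
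\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}

\title[Characteristic classes of integral motives]{Higher-dimensional characteristic classes of integral motives in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grothendieck's Riemann-Roch formula for constructible sheaves is false in characteristic $p$, and only its zero-dimensional part survives. We show that the formula holds in all dimensions for motives, provided that $p$ is not inverted. Assuming resolution of singularities, we extend the characteristic $0$-cycle of a constructible motivic spectrum to a total class in the rational Chow group which commutes with every proper push-forward. Its limit version commutes with all push-forwards and recovers the whole pro-Chern-Schwartz-MacPherson class of Aluffi, with rational coefficients. We also construct boundary classes of all dimensions for motives of smooth proper families, and prove their push-forward formula. Unlike the Swan class, they depend on an integral structure.
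\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Over the complex numbers, MacPherson (\cite{Mac}) attaches to a constructible function, and therefore to a constructible complex $K$ on a variety $X$, a class $c(K)\in CH_*(X)$. This class is additive in $K$ and satisfies
\begin{align}
\label{eq:RR}
c(g_*K)=g_*c(K)\ \textrm{ for $g$ proper},\qquad
c(\one_X)=c(T_X)\cap[X]\ \textrm{ for $X$ smooth}.
\end{align}
Grothendieck conjectured that the same Riemann-Roch formula holds for \'etale sheaves in any characteristic (\cite[Note 87$_1$]{ReS}).

\subsection{}
\label{num:Frob}
In characteristic $p>0$ this is impossible, as observed by T. Saito (\cite[Example 6.10]{Sai}): the Frobenius morphism $F$ of $\mathbb{P}^n$ satisfies $F_*\one\simeq\one$, whereas $F_*$ is the multiplication by $p^i$ on $CH_i(\mathbb{P}^n)$. The push-forward formula has accordingly been studied in dimension $0$, where it is closely tied to characteristic cycles (\cite{Abe}, \cite{YZ}, \cite{SXY}).

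In motivic homotopy theory, Jin and Yang define a class $C_X(K)\in CH_0(X)[1/p]$ as a trace (\cite{JY}). Jin, Sun and Yang (\cite{JSY}) construct its limit and boundary versions, and recover the zero-dimensional part of Aluffi's pro-CSM class (\cite{Alu}). They ask for a motivic construction in higher dimensions, and point out that Saito's example speaks against a push-forward formula there (\cite[\S4]{JSY}).

\subsection{}
In this paper we give such a construction, and it does satisfy the push-forward formula. The reason is that Frobenius becomes an equivalence of motives only after $p$ is inverted. With integral coefficients, the cone of $\one\to F_*\one$ on $\mathbb{P}^1$ is a non-zero torsion motive, and our construction assigns to it the class $(p-1)[\mathbb{P}^1]$.

In the rest of the introduction, $k$ is a perfect field of characteristic $p>0$ which satisfies resolution of singularities in the sense of~\ref{num:RS}. We write $\SH_c(X)$ for the category of constructible motivic spectra. An object is \emph{geometric} if it is built from the objects $f_!\one(n)$ by cones and shifts; geometric objects are stable under the six functors.

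\begin{theorem}[see Theorem~\ref{th:main}]
There are homomorphisms
\begin{align}
c:K_0(\SH_c(X))\to CH_*(X)_\Q
\end{align}
which satisfy~\eqref{eq:RR}, and whose zero-dimensional component is $C_X$. On geometric objects, $c$ is invariant under Tate twists and duality, commutes with exterior products, and satisfies the Verdier-Riemann-Roch formula for smooth pull-backs. It is characterized there by~\eqref{eq:RR} and the invariance under Tate twists.
\end{theorem}

\subsection{}
Passing to the limit over compactifications gives classes $lc_X(K)$ and $lc^{\mathrm{c}}_X(K)$ in the pro-Chow group $lCH_*(X)_\Q$.

\begin{theorem}[see Theorem~\ref{th:limit}]
For every morphism $f:Y\to X$ and every $K\in\SH_c(Y)$, we have $f_*lc_Y(K)=lc_X(f_*K)$ and $f_*lc^{\mathrm{c}}_Y(K)=lc^{\mathrm{c}}_X(f_!K)$. The class $lc^{\mathrm{c}}_X(\one_X)$ is the total pro-CSM class of $X$, with rational coefficients.
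\end{theorem}

\subsection{}
Let $U$ be smooth and connected. We call an object of $\SH_c(U)$ \emph{smooth} if it lies in the thick subcategory generated by the twisted motives of smooth proper $U$-schemes. For such an object, the difference between its class and the class predicted by its rank lives at infinity.

\begin{theorem}[see Theorem~\ref{th:boundary}]
A smooth object $K$ has a boundary class $bc_U(K)\in bCH_*(U)_\Q$, which lifts $lc^{\mathrm{c}}_U(K)-\rk(K)\cdot lc^{\mathrm{c}}_U(\one)$. For a finite \'etale morphism $f:U'\to U$ of smooth connected schemes and a smooth object $K$ over $U'$, we have
\begin{align}
bc_U(f_*K)=f_*bc_{U'}(K)+\rk(K)\cdot bc_U(f_*\one).
\end{align}
\end{theorem}

\subsection{}
The restriction on the coefficients is sharp: for motives with coefficients in a subring $\Lambda\subset\Q$, a class satisfying~\eqref{eq:RR} exists if and only if $p\notin\Lambda^\times$ (Theorem~\ref{th:coeff}). In fact the classes of $p$-power torsion motives span all of $CH_{>0}(X)_\Q$ (Proposition~\ref{prop:torsion}). Two Artin motives with the same $\ell$-adic realization can have different boundary classes (Example~\ref{ex:lattice}).

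\subsection{}
Our classes come from Hodge cohomology rather than from a trace. We first construct a class $mC(K)\in G_0(X)[y^{\pm1}]$, and then specialize it at $y=-1$. In characteristic $0$, this route to MacPherson's class is due to Brasselet, Sch\"urmann and Yokura (\cite{BSY}), who work with varieties and with mixed Hodge modules. In place of Hodge modules we use the action of Chow correspondences on the sheaves $R^if_*\Omega^j$, due to Chatzistamatiou and R\"ulling (\cite{CR}). The passage from pure to mixed motives is the method of Gillet-Soul\'e (\cite{GS}), in the form given by Bondarko (\cite{Bon}). Over a point, numerical invariants of motives at the characteristic are studied by Annala, Satriano and Sundbo (\cite{ASS}), from whom we borrow the word \emph{resolvable}. Unlike \cite{Alu} and the construction for varieties in \cite{BSY}, we do not use weak factorization.

\subsection{}
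The results have the following limits. Like \cite{Alu} and parts of \cite{JSY}, we assume resolution of singularities, although Theorem~\ref{th:mC} and Corollary~\ref{cor:inv} are unconditional. Resolution has recently been announced in large characteristic by Perry and Schreieder, and in all characteristics by an anonymous Lean project (see \cite{PS}); we keep it as a hypothesis. We do not construct $c$ in integral Chow groups. Finally, for objects which are not geometric we do not prove that $c$ is invariant under Tate twists, and we take $c_0=C_X$ as a definition, without proving that Hodge cohomology gives the same $0$-cycle.

\section{Relative Chow motives with integral coefficients}

\subsection{}
\label{num:RS}
We fix a perfect field $k$ of characteristic $p>0$. Schemes are separated and of finite type over $k$. A smooth scheme is one which is smooth over $k$, and $\Omega^j_X$ means $\Omega^j_{X/k}$. We say that \textbf{(RS)} holds if:
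\begin{enumerate}
\item every integral scheme receives a proper morphism from a smooth integral scheme which is an isomorphism over its smooth locus;
\item for $X$ smooth and $Z\subset X$ closed and nowhere dense, there is a proper birational morphism $X'\to X$ with $X'$ smooth, which is an isomorphism over $X-Z$ and under which the preimage of $Z$ is the support of a simple normal-crossing divisor.
\end{enumerate}
This hypothesis is in force only where we say so.

\subsection{}
\label{num:DM}
We use the six functors on the stable motivic homotopy categories $\SH(X)$ (\cite{Ayo}, \cite{CD}), and write $K\langle n\rangle=K(n)[2n]$. Let $\DM(X)$ be the category of modules over the pull-back of the motivic cohomology spectrum $\HZ\in\SH(k)$. These categories also have six functors. The functor $\HZ\otimes-:\SH(X)\to\DM(X)$ commutes with $f^*$, $f_!$ and $\otimes$, and sends the Thom space of a vector bundle of rank $r$ to $\one\langle r\rangle$.

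If $T$ is smooth of pure dimension $t$ and $Z\subset T$ is closed, then by \cite{Voe} and the localization theorem for higher Chow groups we have
\begin{align}
\label{eq:higherchow}
H^{2n+i}_Z(T,\Z(n))\simeq CH_{t-n}(Z,-i).
\end{align}
This group is zero for $i>0$. For $i=0$ the isomorphism respects pull-backs, products and proper push-forwards.

The next lemma is the integral form of a result of Corti-Hanamura and Jin (\cite{CH}, \cite{Jin}). It needs no inversion of $p$, because it only involves cohomology with supports in smooth schemes.

\begin{lemma}
\label{lm:hom}
Let $f:Y\to X$ and $f':Y'\to X$ be proper, with $Y$ and $Y'$ smooth and connected of dimensions $d$ and $d'$. Then
\begin{align}
\Hom_{\DM(X)}(f_*\one,f'_*\one\langle n\rangle[i])\simeq CH_{d'-n}(Y\times_XY',-i).
\end{align}
For $i=0$, composition is given by $\alpha'\circ\alpha=p_{13*}(p_{12}^*\alpha\cdot p_{23}^*\alpha')$, computed with supports in the smooth scheme $Y\times Y'\times Y''$.
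\end{lemma}
\proof
Put $W=Y\times_XY'$, with projections $q$ and $q'$. By adjunction and base change, the left-hand side is the bivariant group $\Hom(\one_W,q'^!\one\langle n\rangle[i])$ of $q'$ (\cite[\S2.2]{DJK}). The morphism attached to a bivariant class $\alpha$ is the pull-back $f_*\one\to(fq)_*\one$ followed by the Gysin morphism of $\alpha$ along $q'$. Gysin morphisms commute with base change, and compose according to the bivariant product. So if $\alpha'$ is a class on $W'=Y'\times_XY''$, then $\alpha'\circ\alpha$ is obtained by base-changing $\alpha$ to $W\times_{Y'}W'\to W'$, multiplying by $\alpha'$, and pushing forward to $Y\times_XY''$.

Now factor $q'$ through the smooth projection $Y\times Y'\to Y'$. Purity for this projection identifies the bivariant group with $H_W^{2(n+d)+i}(Y\times Y',\Z(n+d))$. It turns the product above into $p_{12}^*\alpha\cdot p_{23}^*\alpha'$, and the push-forward into $p_{13*}$. We conclude by~\eqref{eq:higherchow}.
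\endproof

\subsection{}
\label{num:weight}
Let $\Chow(X)\subset\DM(X)$ be the full subcategory of direct summands of finite sums of objects $f_*\one_Y\langle n\rangle$, with $Y$ smooth and $f:Y\to X$ proper. The thick subcategory it generates is the category $\DM_\res(X)$ of \textbf{resolvable motives}. Both are stable under proper push-forward.

We use the following theorem of Bondarko (\cite[Thm. 4.3.2, Prop. 5.2.2, Thm. 5.3.1]{Bon}). Let $\mathcal{P}$ be an essentially small additive full subcategory of an idempotent complete triangulated category. Assume that $\mathcal{P}$ is closed under direct summands, and that $\Hom(M,M'[i])=0$ for $M,M'\in\mathcal{P}$ and $i>0$. If $\mathcal{T}$ is the thick subcategory generated by $\mathcal{P}$, then
\begin{align}
\label{eq:K0}
K_0^\oplus(\mathcal{P})\xrightarrow{\sim}K_0(\mathcal{T}),
\end{align}
where $K_0^\oplus$ is the Grothendieck group for direct sums. By Lemma~\ref{lm:hom}, this applies to $\Chow(X)$ and to any of its additive full subcategories closed under summands.

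\subsection{}
Let $\SH_\gm(X)\subset\SH_c(X)$ be the triangulated subcategory generated by the objects $f_!\one_Y(n)$, for all $f:Y\to X$ and $n\in\Z$. Its objects are called \textbf{geometric}. We denote by $\mathbb{D}$ the Verdier duality functor relative to $k$.

\begin{lemma}
\label{lm:gen}
Assume (RS).
\begin{enumerate}
\item The triangulated category $\SH_\gm(X)$ is generated by the $f_*\one_Y(n)$ with $Y$ smooth and $f$ proper, and its thick closure is $\SH_c(X)$. In particular $\HZ\otimes-$ sends $\SH_c(X)$ to $\DM_\res(X)$.
\item Both $\SH_\gm$ and $\SH_c$ are stable under the six functors, and $\mathbb{D}\mathbb{D}\simeq\operatorname{id}$ on them.
\end{enumerate}
\end{lemma}
\proof
This is a standard d\'evissage (compare \cite[\S2.2]{Ayo}). By the localization triangle and induction on $\dim Y$, to treat $f_!\one_Y$ we may assume $Y$ integral, and replace it by any birational $X$-scheme. By (RS) we can choose one which is smooth over $k$ and proper over $X$. Next, if $E$ is a virtual vector bundle on $Y$, a stratification trivializing $E$ shows that $f_!\operatorname{Th}(E)$ is geometric. The objects $f_!\operatorname{Th}(T_f)(n)$ with $f$ smooth generate $\SH_c(X)$ as a thick subcategory, which proves (1).

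Stability under $f_!$, $f^*$ and $\otimes$ follows from base change and the projection formula. For $Y$ smooth and $f$ proper we have $\mathbb{D}f_*\operatorname{Th}(E)\simeq f_*\operatorname{Th}(T_Y-E)$, and biduality holds for these objects. So $\mathbb{D}$ preserves both categories and is an anti-involution of them. The remaining functors are $f_*=\mathbb{D}f_!\mathbb{D}$, $f^!=\mathbb{D}f^*\mathbb{D}$ and $\underline{\Hom}(K,L)=\mathbb{D}(K\otimes\mathbb{D}L)$.
\endproof

\section{The motivic Chern class of a motive}

\subsection{}
\label{num:CR}
We recall the result of \cite[\S1.3, \S2, Thm. 3.1.8]{CR}. On smooth schemes over $k$, the groups $H^i_Z(T,\Omega^j_T)$ have pull-backs, cup products, and push-forwards along morphisms which are proper on the support. The push-forwards are induced by the trace morphisms of Grothendieck duality. There are cycle classes
\begin{align}
\cl:CH^c_Z(T)\to H^c_Z(T,\Omega^c_T)
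\end{align}
compatible with the three operations. Therefore, with the notation of Lemma~\ref{lm:hom}, a class $\alpha\in CH_{d'-n}(W)$ induces maps
\begin{align}
\label{eq:action}
H^i(Y,\Omega^j_Y)\to H^{i+n}(Y',\Omega^{j+n}_{Y'}),\qquad a\mapsto p_{2*}(p_1^*a\cup\cl(\alpha)),
\end{align}
and this action respects composition and identities. It commutes with restriction to open subsets of $X$, so it defines morphisms of sheaves
\begin{align}
\label{eq:sheafaction}
\alpha_*:R^if_*\Omega^j_Y\to R^{i+n}f'_*\Omega^{j+n}_{Y'}.
\end{align}

\begin{lemma}
\label{lm:linear}
The maps~\eqref{eq:sheafaction} are $\cO_X$-linear. They are induced by a morphism $Rf_*\Omega^j_Y\to Rf'_*\Omega^{j+n}_{Y'}[n]$ in the derived category of abelian sheaves on $X$.
\end{lemma}
\proof
For linearity we follow \cite[Prop. 3.2.4]{CR}. Let $T=Y\times Y'$ and $c=d+n$, and assume that $\alpha$ is the class of an integral subscheme $Z\subset W$. As $\Omega^c_T$ is locally free on a regular scheme, $H^c_Z(T,\Omega^c_T)$ injects into the same group for the complement of the singular locus of $Z$. There $\cl(Z)$ is the push-forward of $1$, so the projection formula shows that it is killed by the ideal of $Z$. If $u$ is a function on $X$, then $p_1^*f^*u-p_2^*f'^*u$ lies in this ideal. Hence~\eqref{eq:action} commutes with $u$, and the same holds over any open subset of $X$.

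For the second claim, view $\cl(\alpha)$ as a morphism $\Z_W\to R\underline{\Gamma}_W\Omega^c_T[c]$. Pull-back, cup product with this morphism, and the trace give
\begin{align}
Rf_*\Omega^j_Y\to R(fq)_*q^{-1}\Omega^j_Y\to R(f'q')_*R\underline{\Gamma}_W\Omega^{j+c}_T[c]\to Rf'_*\Omega^{j+n}_{Y'}[n].
\end{align}
This composite induces~\eqref{eq:action} over every open subset of $X$.
\endproof

\subsection{}
By Lemmas~\ref{lm:hom} and~\ref{lm:linear}, the rule
\begin{align}
\cH^{i,j}(f_*\one_Y\langle n\rangle)=R^{i+n}f_*\Omega^{j+n}_Y
\end{align}
is functorial. Taking sums and images of idempotents, we obtain additive functors $\cH^{i,j}$ from $\Chow(X)$ to coherent sheaves on $X$. For a given object, all but finitely many of them vanish. Note that the differential forms are absolute, and that $f$ need not be smooth at any point.

\begin{definition}
The \textbf{motivic Chern class} is the homomorphism
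\begin{align}
mC:K_0(\DM_\res(X))\to G_0(X)[y^{\pm1}]
\end{align}
determined, via~\eqref{eq:K0}, by $mC(M)=\sum_{i,j}(-1)^i[\cH^{i,j}(M)]y^j$ for $M\in\Chow(X)$.
\end{definition}

For a vector bundle $E$, we write $\lambda_y(E)=\sum_j[\Lambda^jE]y^j$.

\begin{theorem}
\label{th:mC}
Let $K\in\DM_\res(X)$.
\begin{enumerate}
\item If $g:X\to X'$ is proper, then $mC(g_*K)=g_*mC(K)$.
\item We have $mC(K\langle1\rangle)=(-y)^{-1}mC(K)$.
\item If $X$ is smooth, then $mC(\one_X)=\lambda_y(\Omega^1_X)$.
\end{enumerate}
\end{theorem}
\proof
Claims (2) and (3) follow from the definition. For (1), by~\eqref{eq:K0} we may assume that $K$ is the image of an idempotent $\pi$ of a finite sum $\bigoplus_sf_{s*}\one\langle n_s\rangle$. Fix $j$. By Lemma~\ref{lm:linear}, $\pi$ gives an endomorphism of $\bigoplus_sRf_{s*}\Omega^{j+n_s}[n_s]$, and hence of its Leray spectral sequence for $g$. On the $E_2$-page this endomorphism is $R^ag_*\cH^{b,j}(\pi)$. On the abutment it is $\cH^{a+b,j}(g_*\pi)$, since both are given by~\eqref{eq:action} over the open subsets of $X'$. It is therefore an $\cO_{X'}$-linear idempotent on every page and on the abutment. Its image is a spectral sequence of coherent sheaves
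\begin{align}
\label{eq:Leray}
R^ag_*\cH^{b,j}(K)\Rightarrow\cH^{a+b,j}(g_*K),
\end{align}
and (1) follows by taking alternating sums.
\endproof

\section{The total characteristic class and its limit version}

\subsection{}
Let $\tau=\sum_j\tau_j:G_0(X)\to\bigoplus_jCH_j(X)_\Q$ be the Riemann-Roch transformation (\cite[Thm. 18.3]{Ful}). It commutes with proper push-forwards, and satisfies $\tau(e\cdot m)=\ch(e)\cap\tau(m)$ for $e\in K_0(X)$. For $X$ smooth, we have $\tau(\cO_X)=\operatorname{td}(T_X)\cap[X]$.

Put $z=1+y$. For $m\in G_0(X)[y^{\pm1}]$, expand $\tau_j(m)$ as a power series in $z$, and let $\sigma_j(m)\in CH_j(X)_\Q$ be the coefficient of $z^j$. Put $\sigma=\sum_j\sigma_j$. We call $m$ \textbf{admissible} if $\tau_j(m)$ is divisible by $z^j$ for all $j$. The map $\sigma$ commutes with proper push-forwards, and these preserve admissibility.

\begin{lemma}
\label{lm:adm}
Let $m\in G_0(X)[y^{\pm1}]$.
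\begin{enumerate}
\item Let $e\in K_0(X)[y^{\pm1}]$ be such that $e(-1)$ has constant rank $r$. If $m$ is admissible, then so is $e\cdot m$, and $\sigma(e\cdot m)=r\sigma(m)$.
\item If $E$ is a vector bundle of rank $d>\dim X$, then $\lambda_y(E)\cdot m$ is admissible and $\sigma(\lambda_y(E)\cdot m)=0$.
\item If $X$ is smooth, then $\lambda_y(\Omega^1_X)$ is admissible and $\sigma(\lambda_y(\Omega^1_X))=c(T_X)\cap[X]$.
\end{enumerate}
\end{lemma}
\proof
We have $\tau_j(e\cdot m)=\sum_{s\geqslant0}\ch_s(e)\cap\tau_{j+s}(m)$, and the $s$-th term is divisible by $z^{j+s}$. This gives (1).

If $E$ has Chern roots $x_1,\dots,x_d$, then $\ch\lambda_y(E)=\prod_s(1+(z-1)e^{x_s})$ is a power series of order at least $d$ in the variables $z,x_1,\dots,x_d$. Thus $\ch_s\lambda_y(E)$ is divisible by $z^{d-s}$ for $s\leqslant d$. Only the terms with $j+s<d$ occur in $\tau_j(\lambda_y(E)\cdot m)$, which is therefore divisible by $z^{j+1}$. This gives (2).

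For (3), which is the computation of \cite{BSY}, let $x_1,\dots,x_d$ be the Chern roots of $T_X$. Then
\begin{align}
\tau(\lambda_y(\Omega^1_X))=\prod_s\frac{(1+ye^{-x_s})x_s}{1-e^{-x_s}}\cap[X]=\prod_s\Big(x_s+z\frac{x_s}{e^{x_s}-1}\Big)\cap[X].
\end{align}
The last product is $\prod_s(x_s+z)$ plus terms of order greater than $d$.
\endproof

\begin{corollary}
\label{cor:inv}
Let $f:Y\to X$ and $f':Y'\to X$ be proper, with $Y$ and $Y'$ smooth. If $f_*\one\simeq f'_*\one$ in $\DM(X)$, then $f_*(c(T_Y)\cap[Y])=f'_*(c(T_{Y'})\cap[Y'])$ in $CH_*(X)_\Q$.
\end{corollary}
\proof
By Theorem~\ref{th:mC} and Lemma~\ref{lm:adm}, both sides are equal to $\sigma(mC(f_*\one))$.
\endproof

\subsection{}
\label{num:CX}
From now on we assume (RS). For $K\in\SH_c(X)$, Lemma~\ref{lm:gen} allows us to put $mC(K)=mC(\HZ\otimes K)$.

We need four properties of the trace class $C_X(K)\in CH_0(X)[1/p]$ (\cite[Thm. 4.2.8, Cor. 5.1.8, 5.1.12, Example 5.1.16]{JY}): it is additive in distinguished triangles, it commutes with proper push-forwards, it is invariant under Tate twists, and $C_X(\one_X)$ is the top Chern class of $T_X$ when $X$ is smooth.

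\begin{definition}
The \textbf{total characteristic class} of $K\in\SH_c(X)$ is
\begin{align}
c(K)=C_X(K)+\sum_{j>0}\sigma_j(mC(K))\in CH_*(X)_\Q.
\end{align}
\end{definition}

\begin{theorem}
\label{th:main}
\begin{enumerate}
\item The class $c$ defines homomorphisms $K_0(\SH_c(X))\to CH_*(X)_\Q$ satisfying~\eqref{eq:RR}.
\item If $K$ is geometric, then $mC(K)$ is admissible and $c(K)=\sigma(mC(K))$. In particular $\sigma_0(mC(K))=C_X(K)$.
\item If $K$ and $L$ are geometric and $g$ is a smooth morphism, then
\begin{align}
\label{eq:formulas}
\begin{split}
c(K(1))=c(\mathbb{D}K)&=c(K),\qquad c(K\boxtimes L)=c(K)\times c(L),\\
c(g^*K)&=c(T_g)\cap g^*c(K).
\end{split}
\end{align}
\item The class $c$ gives the only family of homomorphisms $K_0(\SH_\gm(X))\to CH_*(X)_\Q$ which satisfies~\eqref{eq:RR} and is invariant under Tate twists.
\end{enumerate}
\end{theorem}
\proof
Claim (1) can be checked one dimension at a time. In dimension $0$ it is~\ref{num:CX}, and in positive dimensions it follows from Theorem~\ref{th:mC} and Lemma~\ref{lm:adm}(3).

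The other claims are additive in $K$ and in $L$. By Lemma~\ref{lm:gen} we may therefore assume that $K=f_*\one_Y(n)$ with $Y$ smooth connected and $f$ proper, and similarly for $L$. Then $mC(K)=(-y)^{-n}f_*\lambda_y(\Omega^1_Y)$ is admissible by Lemma~\ref{lm:adm}, and
\begin{align}
\label{eq:generator}
\sigma(mC(K))=f_*(c(T_Y)\cap[Y]).
\end{align}
By~\ref{num:CX} the zero-dimensional part of this class is $C_X(K)$, which proves (2). Any family as in (4) must take the value~\eqref{eq:generator} on $K$, which proves the uniqueness.

It remains to prove (3). The right-hand side of~\eqref{eq:generator} does not depend on $n$. The object $\HZ\otimes\mathbb{D}K$ differs from $\HZ\otimes K$ by a Tate twist and an even shift, so $c(\mathbb{D}K)=c(K)$ by (2). The last two formulas follow from~\eqref{eq:generator}, base change and the Whitney sum formula.
\endproof

\subsection{}
Following \cite{Alu}, let $lCH_*(X)_\Q$ be the limit of the groups $CH_*(\overline{X})_\Q$ over the compactifications $j:X\to\overline{X}$. It is covariant for all morphisms, since for $f:Y\to X$ and any $\overline{X}$ there is a compactification $\overline{Y}$ to which $f$ extends. By Theorem~\ref{th:main}(1), for $K\in\SH_c(X)$ the families
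\begin{align}
lc_X(K)=(c(j_*K))_{\overline{X}},\qquad lc^{\mathrm{c}}_X(K)=(c(j_!K))_{\overline{X}}
\end{align}
are elements of $lCH_*(X)_\Q$. Their zero-dimensional parts are the classes $lC_X(K)$ and $lC^{\mathrm{c}}_X(K)$ of \cite[\S3]{JSY}.

\begin{theorem}
\label{th:limit}
\begin{enumerate}
\item For any $f:Y\to X$ and $K\in\SH_c(Y)$, we have $f_*lc_Y(K)=lc_X(f_*K)$ and $f_*lc^{\mathrm{c}}_Y(K)=lc^{\mathrm{c}}_X(f_!K)$.
\item If $K\in\SH_c(X)$ is geometric, then $lc_X(K)=lc^{\mathrm{c}}_X(K)$.
\item The class $lc^{\mathrm{c}}_X(\one_X)$ is additive for stratifications of $X$. If $\overline{X}$ is smooth and $D=\overline{X}-X$ is a simple normal-crossing divisor, then its component on $\overline{X}$ is
\begin{align}
\label{eq:log}
c(\Omega^1_{\overline{X}}(\log D)^\vee)\cap[\overline{X}].
\end{align}
\end{enumerate}
\end{theorem}
The two properties in (3) are those which define the pro-CSM class (\cite[\S4]{Alu}).
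\proof
Let $j':Y\to\overline{Y}$ be a compactification and $\overline{f}:\overline{Y}\to\overline{X}$ an extension of $f$. Then $\overline{f}_*j'_*=j_*f_*$ and $\overline{f}_*j'_!=j_!f_!$, which gives (1).

For (2), we have $c(j_*K)=c(\mathbb{D}j_!\mathbb{D}K)=c(j_!\mathbb{D}K)$. If $K$ is one of the generators of Lemma~\ref{lm:gen}(1) with $Y$ connected, then $\HZ\otimes j_!\mathbb{D}K$ and $\HZ\otimes j_!K$ differ by a Tate twist and an even shift. So they have the same class by Theorem~\ref{th:main}.

Additivity in (3) follows from (1) and the localization triangle. Let $D_s$ be the components of $D$ and $D_I=\bigcap_{s\in I}D_s$. In $K_0(\SH_c(\overline{X}))$ we have $[j_!\one]=\sum_I(-1)^{|I|}[\one_{D_I}]$. Hence
\begin{align}
c(j_!\one)=\sum_I(-1)^{|I|}c(T_{\overline{X}})\prod_{s\in I}\frac{D_s}{1+D_s}\cap[\overline{X}]=\frac{c(T_{\overline{X}})}{\prod_s(1+D_s)}\cap[\overline{X}].
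\end{align}
This is~\eqref{eq:log} by the residue exact sequence.
\endproof

\section{The boundary characteristic class in higher dimensions}

\subsection{}
Let $U$ be smooth and connected of dimension $d$. A compactification $j:U\to X$ is \textbf{good} if $X$ is smooth and $D=X-U$ is a simple normal-crossing divisor. By (RS), good compactifications are cofinal. Let $bCH_*(U)_\Q$ be the limit of the groups $CH_*(X-U)_\Q$.

An object of $\SH(U)$ or $\DM(U)$ is \textbf{smooth} if it belongs to the thick subcategory generated by the objects $f_*\one\langle n\rangle$, with $f:V\to U$ a smooth proper morphism. Smooth objects are dualizable. The \textbf{rank} of a smooth object is the Euler characteristic of a geometric stalk of its $\ell$-adic realization. We write $\mathcal{S}(U)\subset\Chow(U)$ for the category of direct summands of finite sums of these generators.

\begin{lemma}
\label{lm:filt}
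There are additive functors $\cH^{i,j}_a$ ($a\geqslant0$) and $\cE^{i,j}$ from $\mathcal{S}(U)$ to coherent sheaves on $U$, with $\cH_0^{i,j}=\cH^{i,j}$ and $\cH_a^{i,j}=0$ for $a>d$, and long exact sequences
\begin{align}
\label{eq:les}
\cdots\to\cH^{i,j}_{a+1}(M)\to\cH^{i,j}_a(M)\to\Omega^a_U\otimes\cE^{i,j-a}(M)\to\cH^{i+1,j}_{a+1}(M)\to\cdots
\end{align}
which are natural in $M$ up to sign. Moreover $\sum_{i,j}(-1)^{i+j}\rk\cE^{i,j}(M)=\rk(M)$.
\end{lemma}
\proof
For $f:V\to U$ smooth, let $F^a\Omega^j_V$ be the image of $f^*\Omega^a_U\otimes\Omega^{j-a}_V$ in $\Omega^j_V$. The graded pieces are $f^*\Omega^a_U\otimes\Omega^{j-a}_{V/U}$. For $M=f_*\one\langle n\rangle$ with $f$ smooth and proper, put
\begin{align}
\cH_a^{i,j}(M)=R^{i+n}f_*F^a\Omega^{j+n}_V,\qquad\cE^{i,j}(M)=R^{i+n}f_*\Omega^{j+n}_{V/U}.
\end{align}
We need to let correspondences act on these sheaves. Here $W=V\times_UV'$ is smooth, so by the projection formula the action~\eqref{eq:action} is $b\mapsto q'_*(q^*b\cup\cl_W(\alpha))$, where the cycle class is taken on $W$. Pull-back and cup product preserve the filtrations. If $q'$ has relative dimension $r$, then $q'_*$ is induced by the projection
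\begin{align}
\Omega^{j+r}_W\to q'^*\Omega^j_{V'}\otimes\Omega^r_{W/V'}
\end{align}
followed by the trace. This projection is linear over $q'^*\Omega^\bullet_{V'}$, so it also preserves the filtrations. Thus $\alpha$ acts $\cO_U$-linearly on~\eqref{eq:les}, and on the graded pieces it acts through the relative Hodge class of $\alpha$.

The trace of a smooth proper morphism, with coefficients in any vector bundle on the target, is transitive and satisfies base change and the projection formula. So the usual computation on $V\times_UV'\times_UV''$ shows that the action on each $\cH^{i,j}_a$ and $\cE^{i,j}$ respects composition. In particular the diagonal acts by idempotents. It acts as the identity on the $\cE^{i,j}$ by relative duality, hence invertibly on the $\cH^{i,j}_a$, hence as the identity on them. Passing to images of idempotents gives the functors on $\mathcal{S}(U)$.

For the last claim, let $M$ be the image of a projector $\pi$, and pass to a geometric generic fiber. By the K\"unneth formula, Poincar\'e duality and the crystalline cycle class (\cite{Ber}, \cite{Gro}), $\pi$ acts as an idempotent on the perfect complex computing crystalline cohomology. Let $\chi$ be the Euler characteristic of its image. After inverting $p$, the Lefschetz formula gives $\chi=\deg(\pi\cdot\Delta)$, which is $\rk(M)$ by the $\ell$-adic Lefschetz formula. After reducing modulo $p$, $\chi$ is the Euler characteristic of the image of $\pi$ on de Rham cohomology. The de Rham class of a cycle of codimension $c$ lifts to $\Omega^{\geqslant c}$ and refines its Hodge class. So $\pi$ acts on the Hodge-to-de Rham spectral sequence, and $\chi=\sum(-1)^{i+j}\rk\cE^{i,j}(M)$.
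\endproof

\subsection{}
\label{num:virtual}
Fix a good compactification $X$, with boundary $\iota:D\to X$. Consider Quillen's fiber sequence of $K$-theory spaces of coherent sheaves $G(D)\to G(X)\to G(U)$ (\cite[\S7]{Qui}). A point of $G(X)$, together with a path from its restriction to $0$ in $G(U)$, determines an element of $G_0(D)$. We call it the \textbf{localized class} of a virtual sheaf trivialized over $U$. Isomorphisms, bounded exact sequences and spectral sequences provide such paths.

Localized classes commute with proper push-forwards and with tensor products by vector bundles. Changing an isomorphism by a sign does not affect them, since the automorphism $-1$ of a coherent sheaf on $U$ extends to $X$.

\subsection{}
\label{num:beta}
Let $\mathcal{P}(X,U)\subset\Chow(X)$ consist of the summands of finite sums of objects $f_*\one_Y\langle n\rangle$, with $Y$ smooth, $f$ proper, and $f^{-1}(U)\to U$ a smooth morphism; we allow $f^{-1}(U)$ to be empty. Let $\mathcal{T}(X,U)$ be the thick subcategory it generates.

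The category $\mathcal{T}(X,U)$ contains $\iota_*\DM_\res(D)$. It also contains $j_!K$ for every smooth $K\in\DM(U)$. Indeed, by (RS) a smooth proper morphism $f:V\to U$ extends to a proper morphism $\overline{f}:Y\to X$ with $Y$ smooth and $\overline{f}^{-1}(U)=V$. The cone of $j_!f_*\one\to\overline{f}_*\one$ then lies in $\iota_*\DM_\res(D)$ by Lemma~\ref{lm:gen}.

Let $M\in\mathcal{P}(X,U)$. Choose coherent extensions $\overline{\cE}^{i,j}$ of the sheaves $\cE^{i,j}(M_{|U})$ to $X$, almost all zero, and put $e=\sum(-1)^i\overline{\cE}^{i,j}y^j$. The exact sequences~\eqref{eq:les} trivialize over $U$ each coefficient of
\begin{align}
\label{eq:delta}
\sum_{i,j}(-1)^i\cH^{i,j}(M)y^j-\lambda_y(\Omega^1_X)\otimes e.
\end{align}
Let $\delta(M,e)\in G_0(D)[y^{\pm1}]$ be the localized class of~\eqref{eq:delta}, and define
\begin{align}
\beta(M)=\sigma(\delta(M,e))\in CH_*(D)_\Q.
\end{align}
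Any two coherent extensions of a sheaf receive maps from a third one which are isomorphisms over $U$. So a change of the extensions modifies $\delta(M,e)$ by an element of $\lambda_y(\iota^*\Omega^1_X)\cdot G_0(D)[y^{\pm1}]$. As $\dim D<d$, Lemma~\ref{lm:adm}(2) shows that $\beta(M)$ does not change. Hence $\beta(M)$ depends only on the isomorphism class of $M$, and is additive for direct sums. By~\eqref{eq:K0} it extends to a homomorphism
\begin{align}
\beta:K_0(\mathcal{T}(X,U))\to CH_*(D)_\Q.
\end{align}
Write $\rk(M)$ for the rank of $M_{|U}$. Since $G_0(X)=K_0(X)$, Lemmas~\ref{lm:adm} and~\ref{lm:filt} give
\begin{align}
\label{eq:betaimage}
\iota_*\beta(M)=\sigma(mC(M))-\rk(M)\cdot c(T_X)\cap[X].
\end{align}

\subsection{}
To push $\beta$ forward, we must compare the cotangent bundles of two compactifications. This is done by the following lemma.

\begin{lemma}
\label{lm:rho}
Let $\varphi:E_0\to E_1$ be a morphism of vector bundles of rank $d$ on $X$ which is an isomorphism over $U$. Then the localized class $\rho\in G_0(D)[y]$ of $\lambda_y(E_1)-\lambda_y(E_0)$ is admissible. Moreover $\sigma_{d-1}(\rho)=-[\operatorname{div}\det\varphi]$.
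\end{lemma}
\proof
Let $b:Z\to X$ be the blow-up of the product of the ideals of minors of $\varphi$ of sizes $1,\dots,d$. It is an isomorphism over $U$, and $Z$ is integral of dimension $d$. Let $\rho_Z$ be the localized class attached to $b^*\varphi$. The cone of $\cO_X\to Rb_*\cO_Z$ has a class $\epsilon\in G_0(D)$, and the projection formula gives
\begin{align}
b_*\rho_Z-\rho=(\lambda_y(E_1)-\lambda_y(E_0))\cdot\epsilon.
\end{align}
This difference is admissible by Lemma~\ref{lm:adm}(2). So it suffices to treat $\rho_Z$.

On $Z$ all the ideals of minors are invertible. By row and column operations, $\varphi$ is locally diagonal, with entries defining Cartier divisors $0=D_0\leqslant D_1\leqslant\cdots\leqslant D_d$. These divisors are globally defined, being determined by the ideals of minors. The sheaves $\varphi(E_0)+E_1(-D_s)$ are locally free, and form a chain descending from $E_1$ to $\varphi(E_0)$. The $s$-th quotient is locally free on the divisor $D_s-D_{s-1}$. We are thus reduced to an inclusion $E'\subset E$ of vector bundles of rank $d$ whose quotient $Q$ is a vector bundle on an effective Cartier divisor $\Delta$.

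Let $S=\ker(E_{|\Delta}\to Q)$ and $N=\cO(-\Delta)_{|\Delta}$. Filter $\Lambda^mE/\Lambda^mE'$ first by the powers of the ideal of $\Delta$, and then by the filtration coming from $S\subset E_{|\Delta}$. The graded pieces are $\Lambda^{m-a}S\otimes\Lambda^aQ\otimes N^{\otimes l}$ for $0\leqslant l<a\leqslant m$. So the localized class of $\lambda_y(E)-\lambda_y(E')$ is $P\cdot[\cO_\Delta]$, where
\begin{align}
P=\lambda_y(S)\sum_a[\Lambda^aQ](1+[N]+\cdots+[N]^{a-1})y^a.
\end{align}
Regard $\ch P$ as a universal power series in $z$, the Chern roots of $S$ and $Q$, and $\nu=c_1(N)$. Then
\begin{align}
(1-e^\nu)\ch P=\ch\lambda_y(S\oplus Q)-\ch\lambda_y(S\oplus(Q\otimes N)).
\end{align}
The right-hand side has order at least $d$, as in the proof of Lemma~\ref{lm:adm}. Therefore $\ch P$ has order at least $d-1=\dim\Delta$, and $P\cdot[\cO_\Delta]$ is admissible.

Finally, diagonalize $\varphi$ at a generic point of $D$. If its cokernel has length $l$ there, then the cokernel of $\Lambda^m\varphi$ has length $\binom{d-1}{m-1}l$. So the multiplicity of $\rho$ at this point is $y(1+y)^{d-1}l$, in which the coefficient of $z^{d-1}$ is $-l$.
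\endproof

\begin{proposition}
\label{prop:betapf}
Let $f:U'\to U$ be finite \'etale with $U'$ connected, and let $g:X'\to X$ extend $f$ to good compactifications. Let $\rho\in G_0(X'-U')[y]$ be the class attached by Lemma~\ref{lm:rho} to $dg:g^*\Omega^1_X\to\Omega^1_{X'}$. Then for $M\in\mathcal{T}(X',U')$ we have $g_*M\in\mathcal{T}(X,U)$ and
\begin{align}
\label{eq:betapf}
\beta(g_*M)=g_*\beta(M)+\rk(M)\cdot g_*\sigma(\rho).
\end{align}
\end{proposition}
\proof
Since $f$ is proper, we have $g^{-1}(U)=U'$. Hence $g_*$ sends $\mathcal{P}(X',U')$ to $\mathcal{P}(X,U)$, and we may assume that $M\in\mathcal{P}(X',U')$. As $f^*\Omega^1_U=\Omega^1_{U'}$, the sequences~\eqref{eq:les} for $(g_*M)_{|U}$ are obtained by applying $f_*$ to those for $M_{|U'}$.

Choose $e$ for $M$ as in~\ref{num:beta}. We may use the virtual extension $Rg_*e$ to compute $\beta(g_*M)$, since the higher direct images are supported on $D$ and so do not contribute, by Lemma~\ref{lm:adm}(2). The spectral sequence~\eqref{eq:Leray} identifies the first term of~\eqref{eq:delta} for $g_*M$ with the push-forward of the first term for $M$. Over $U$ it degenerates to the isomorphism $\cH^{i,j}(f_*M_{|U'})=f_*\cH^{i,j}(M_{|U'})$, so this identification is compatible with the trivializations. The second term is
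\begin{align}
\lambda_y(\Omega^1_X)\otimes Rg_*e=Rg_*(\lambda_y(g^*\Omega^1_X)\otimes e).
\end{align}
Adding and subtracting $Rg_*(\lambda_y(\Omega^1_{X'})\otimes e)$, we find
\begin{align}
\delta(g_*M,Rg_*e)=g_*\big(\delta(M,e)+e\cdot\rho\big).
\end{align}
By Lemma~\ref{lm:rho} the class $\rho$ is admissible, and by Lemma~\ref{lm:filt} the rank of $e(-1)$ is $\rk(M)$. Thus $\sigma(e\cdot\rho)=\rk(M)\sigma(\rho)$ by Lemma~\ref{lm:adm}(1), and~\eqref{eq:betapf} follows.
\endproof

\subsection{}
For a smooth object $K\in\SH_c(U)$, we put
\begin{align}
\label{eq:bX}
b_X(K)=\beta(\HZ\otimes j_!K)-\rk(K)\cdot\beta(j_!\one)\in CH_*(D)_\Q.
\end{align}
In dimension $0$ we keep the boundary class $bC^{\mathrm{c}}_U(K)$ of \cite[\S8]{JSY}. It is shown there that this class is additive and satisfies the zero-dimensional parts of (1) and (2) below.

\begin{theorem}
\label{th:boundary}
The classes $b_X(K)$ are compatible with the morphisms of good compactifications. Let $bc_U(K)\in bCH_*(U)_\Q$ be the class given by $(b_X(K))_X$ in positive dimensions and by $bC^{\mathrm{c}}_U(K)$ in dimension $0$. It is additive in distinguished triangles of smooth objects, and has the following properties.
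\begin{enumerate}
\item Its image in $lCH_*(U)_\Q$ is $lc^{\mathrm{c}}_U(K)-\rk(K)\cdot lc^{\mathrm{c}}_U(\one)$.
\item If $f:U'\to U$ is finite \'etale with $U'$ connected, and $K$ is a smooth object over $U'$, then
\begin{align}
bc_U(f_*K)=f_*bc_{U'}(K)+\rk(K)\cdot bc_U(f_*\one).
\end{align}
\item Let $g:X'\to X$ extend $f$ to good compactifications, with boundaries $D'$ and $D$. The component of dimension $d-1$ of $b_X(f_*\one)$ is the opposite of the logarithmic discriminant
\begin{align}
\label{eq:disc}
g_*\big(\operatorname{div}\det(dg)+D'-g^*D\big).
\end{align}
\end{enumerate}
\end{theorem}
\proof
We omit $\HZ\otimes-$ from the notation. Let $f$ be as in (2), of degree $n$, and let $j':U'\to X'$ be the inclusion. Since $j_!f_*=g_*j'_!$ and $\rk(f_*K)=n\rk(K)$, Proposition~\ref{prop:betapf} gives
\begin{align}
\label{eq:bpf}
b_X(f_*K)=g_*\beta(j'_!K)+\rk(K)\big(g_*\sigma(\rho)-n\beta(j_!\one)\big).
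\end{align}
Subtract $\rk(K)$ times the same identity for $K=\one$. This yields
\begin{align}
b_X(f_*K)=g_*b_{X'}(K)+\rk(K)\cdot b_X(f_*\one).
\end{align}
For $f=\operatorname{id}$ the last term vanishes, and we obtain the compatibility with morphisms of compactifications. For general $f$ we obtain (2). Additivity is clear from~\eqref{eq:bX}, and (1) follows from~\eqref{eq:betaimage}.

For (3), note that $\beta(\one_X)=0$, while $\beta(\one_{D_I})=c(T_{D_I})\cap[D_I]$ for every non-empty set $I$ of components of $D$. So the component of dimension $d-1$ of $\beta(j_!\one)$ is $-[D]$, and similarly on $X'$. Now use~\eqref{eq:bpf}, Lemma~\ref{lm:rho} and the equality $g_*g^*D=nD$.
\endproof

\section{The role of the coefficients}

\subsection{}
For a subring $\Lambda\subset\Q$, let $\SH_c(X,\Lambda)$ be the category of constructible motivic spectra with coefficients in $\Lambda$. We use the theorem of Elmanto and Khan that, after inverting $p$, the pull-back along a universal homeomorphism $F$ of $k$-schemes is an equivalence on $\SH$ (\cite[Thm. 2.1.1]{EK}). In particular $\one\to F_*\one$ becomes invertible.

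\begin{theorem}
\label{th:coeff}
Homomorphisms $K_0(\SH_c(X,\Lambda))\to CH_*(X)_\Q$ satisfying~\eqref{eq:RR} exist if and only if $p$ is not invertible in $\Lambda$.
\end{theorem}
\proof
If $p\in\Lambda^\times$, then the argument of~\ref{num:Frob} gives $p[\mathbb{P}^1]=[\mathbb{P}^1]$, which is false. Otherwise $\Lambda\subset\Z_{(p)}$. The sheaves $R^if_*\Omega^j$ are killed by $p$, so the action~\eqref{eq:sheafaction} extends to correspondences with coefficients in $\Lambda$. Lemma~\ref{lm:hom} holds after tensoring with $\Lambda$. The construction of $mC$ and the proof of Theorem~\ref{th:mC} then apply unchanged, and $\sigma\circ mC$ satisfies~\eqref{eq:RR}.
\endproof

\begin{proposition}
\label{prop:torsion}
The classes $c(K)$ of the geometric objects $K\in\SH_c(X)$ killed by a power of $p$ span $\bigoplus_{j>0}CH_j(X)_\Q$.
\end{proposition}
\proof
For such an object the trace class $C_X(K)\in CH_0(X)[1/p]$ vanishes, so $c(K)$ lies in the stated subspace. Let $Z\subset X$ be an integral closed subscheme of dimension $j>0$, and let $f:Y\to Z\subset X$ be a resolution. As $k$ is perfect, there is a $k$-linear Frobenius morphism $F:Y'\to Y$ of degree $p^j$, with $Y'$ smooth. The cone $N$ of $\one\to F_*\one$ is compact and vanishes after inverting $p$, so it is killed by a power of $p$. By~\eqref{eq:RR}, the class $c(f_*N)$ is $(p^j-1)[Z]$ plus terms of smaller positive dimension. We conclude by induction on $j$.
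\endproof

\begin{example}
\label{ex:lattice}
Let $U=\mathbb{G}_m\times\mathbb{A}^2$, with coordinates $t,x_1,x_2$. Let $X=(\mathbb{P}^1)^3$, and let $D_0\subset X$ be the divisor $t=0$. The equations
\begin{align}
u_s^p-u_s=x_s/t^p\qquad(s=1,2)
\end{align}
define a Galois cover $f:V\to U$ with group $G=(\Z/p)^2$. For each of the $p+1$ subgroups $H$ of order $p$, let $f_H:V/H\to U$ be the quotient cover. Consider the smooth objects
\begin{align}
K=f_*\one\oplus\one^{\oplus p},\qquad K'=\bigoplus_Hf_{H*}\one.
\end{align}
Their $\ell$-adic realizations are isomorphic, because $\Q[G]\oplus\Q^p\simeq\bigoplus_H\Q[G/H]$.

Put $w_s=tu_s$, so that $x_s=w_s^p-t^{p-1}w_s$. The normalization of $\mathbb{A}^3$ in $V$ is the affine space with coordinates $t,w_1,w_2$. Along $t=0$ it has ramification index $1$ and residue degree $p^2$, and the Jacobian determinant is $t^{2(p-1)}$. After an $\mathbb{F}_p$-linear change of the $x_s$, the same computation for $V/H$ gives ramification index $1$, residue degree $p$ and Jacobian determinant $-t^{p-1}$. By~\eqref{eq:disc}, the coefficients of $[D_0]$ in $bc_U(K)$ and $bc_U(K')$ are
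\begin{align}
-2p^2(p-1)\qquad\textrm{and}\qquad-(p+1)p(p-1),
\end{align}
and these differ. So already for Artin motives, the boundary classes of positive dimension are not determined by the $\ell$-adic realization.
\end{example}

\end{document}
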